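\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{ques}[theo]{Question}
\newtheorem{rem}[theo]{Remark}
\newtheorem{theoreml}{Theorem}
\renewcommand{\thetheoreml}{\Alph{theoreml}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\E}{\mathbf E}
\newcommand{\Prob}{\mathbf P}
\newcommand{\ve}{\varepsilon}

\title{Tropicalization and non-integer exponents in the degree growth of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a recent theorem of Hu, the degree in codimension $i$ of the $n$-th iterate of a dominant rational map exceeds $\lambda_i^n$ by at most a polynomial factor. We show that the exponent of this factor need not be an integer. This answers in the negative, in every codimension $2\le i\le d-1$ on $\CP^d$, the integrality question that Hasselblatt--Propp and Silverman raised in codimension one. For integers $2\le a<b$ we give an explicit map of $\CP^3$ whose second degrees grow like $n^{\log a/\log b}(ab)^n$. Thus the exponents are dense in $[0,1]$ and can be transcendental. Transcendental exponents also occur for polynomial maps of $\C^3$ and for birational maps of $\CP^5$, and we obtain the factors $\log n$, $\sqrt n$ and $\sqrt{n\log n}$ as well. The proofs read the degrees off a tropicalization, which here is a random process. The question in codimension one remains open.
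\end{abstract}
\maketitle

\section{Introduction.}

This paper is about the degrees of the iterates of the following two families of rational self-maps of $\C^3$, and of some birational maps built from them:
\begin{equation}\label{eq:maps}
f_{a,b}(t,x,y)=\Big(t^a,\ x^b+tx,\ y^a+\frac1x\Big),\qquad
g_{a,b}(t,x,y)=\big(t^a,\ x^b+tx,\ xy^a\big).
\end{equation}
Throughout, $a$ and $b$ are integers with $1\le a<b$ and $b\ge3$, and
\[
\theta=\frac{\log a}{\log b}\in[0,1).
\]

We first fix terminology. Let $\Phi:\CP^d\dashrightarrow\CP^d$ be a dominant rational map and $H$ the class of a hyperplane. The \emph{$i$-th degree} of $\Phi$ is $\deg_i(\Phi)=(\Phi^*H)^i\cdot H^{d-i}$, computed on a resolution of $\Phi$. So $\deg_1$ is the algebraic degree and $\deg_d$ is the topological degree. The \emph{dynamical degrees}
\[
\lambda_i(\Phi)=\lim_{n\to\infty}\deg_i(\Phi^n)^{1/n}
\]
exist and are birational invariants \cite{DS05,Dan20}. The next term in the growth is measured by the \emph{polynomial exponent}
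\[
\ell_i(\Phi)=\limsup_{n\to\infty}\frac{\log\big(\deg_i(\Phi^n)/\lambda_i(\Phi)^n\big)}{\log n},
\]
which is a birational invariant too. We write $u_n\lesssim v_n$ if $u_n\le Cv_n$ for all large $n$, with $C$ independent of $n$. We write $u_n\asymp v_n$ if also $v_n\lesssim u_n$.

\subsection{The integrality problem.}

\begin{ques}\label{q:main}
Let $1\le i\le d-1$. Is there always an integer $\ell\ge0$ with $\deg_i(\Phi^n)\asymp n^\ell\lambda_i(\Phi)^n$? Is $\ell_i(\Phi)$ at least an integer?
\end{ques}

For $i=1$ and polynomially bounded degrees, this was asked by Hasselblatt and Propp \cite[Question 9.6]{HP07}. Silverman \cite[Conjecture 2]{Sil14} conjectured that $\ell_1(\Phi)$ is always an integer between $0$ and $d$. (The upper bound $d$ turned out to be too small; see \cite{Ure18}.) Cantat \cite[Question 3.2]{Can18} asked whether an unbounded degree sequence of a birational map must grow at least linearly.

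The answer to Question \ref{q:main} is yes for birational maps of surfaces \cite{DF01} and for polynomial maps of $\C^2$ \cite{FJ11}. It is yes in every codimension for monomial maps \cite{FW12,Lin12} and, by the Jordan normal form, for surjective endomorphisms of projective manifolds. It is also yes, with $\ell=0$, whenever $\lambda_i^2>\lambda_{i-1}\lambda_{i+1}$. This last statement is due to Boucksom, Favre and Jonsson \cite{BFJ08} for surfaces, to Dang and Favre \cite{DF21} for $i=1$, and to Hu \cite{Hu26} for all $i$.

The best general result is the theorem of Hu \cite[Theorem 1.1]{Hu26} that
\[
\lambda_i(\Phi)^n\lesssim\deg_i(\Phi^n)\lesssim n^{2i(d-i)}\lambda_i(\Phi)^n .
\]
It shows that all the exponents $\ell_i$ are finite and, as Hu points out, it does not give integrality. Dynamical degrees themselves can be transcendental \cite{BDJ20}, but we have found no example in the literature with a non-integer polynomial exponent. We show that both parts of Question \ref{q:main} have a negative answer for every pair $(d,i)$ with $2\le i\le d-1$.

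\subsection{Results in dimension three.}

\begin{theoreml}\label{thm:A}
The second degrees of $f_{a,b}$ satisfy:
\begin{itemize}
\item[(i)] If $a\ge2$ then $\deg_2(f_{a,b}^n)\asymp n^{\theta}(ab)^n$.
\item[(ii)] If $a=1$ then $\deg_2(f_{1,b}^n)\asymp b^n\log n$.
\end{itemize}
\end{theoreml}

Taking $a$ and $b$ to be powers of $2$, we get every rational number in $(0,1)$ as a polynomial exponent on $\CP^3$. When $\theta$ is irrational, as for $(a,b)=(2,3)$, it is transcendental by the Gelfond--Schneider theorem. In (ii) the exponent is zero, and yet the normalized degrees tend to infinity.

Non-integer exponents occur for polynomial maps as well.

\begin{theoreml}\label{thm:B}
We have $\deg_2(g_{a,b}^n)\asymp \beta_n\,(ab)^n$, where
\begin{equation}\label{eq:beta}
\beta_n=\begin{cases} n^{\theta}&\text{if } b<a^2,\\ \sqrt{n\log n}&\text{if } b=a^2,\\ \sqrt n&\text{if } b>a^2.\end{cases}
\end{equation}
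\end{theoreml}

For instance, the second degrees of the cubic map $(t,x,y)\mapsto(t^2,x^3+tx,xy^2)$ grow like $n^{\log2/\log3}\,6^n$.

\subsection{Results for birational maps.}
Consider the self-maps of $\C^5$ and $\C^4$ given by
\begin{equation}\label{eq:birat}
\begin{aligned}
F_{a,b}(t,x,z,y,w)&=\big(t^a+z,\ x^b+tx,\ x,\ y^a+w+1/x,\ y\big)\qquad(a\ge2),\\
F_{1,b}(t,x,z,y)&=\big(t+z,\ x^b+tx,\ x,\ y+1/x\big),\\
G_{b}(t,x,z,y)&=\big(t+z,\ x^b+tx,\ x,\ xy\big).
\end{aligned}
\end{equation}
They are birational. Indeed, one recovers $x$ from the third component, then $t$ from the second, then $z$ from the first, and finally the remaining variables.

\begin{theoreml}\label{thm:C}
The Cremona transformations \eqref{eq:birat} satisfy:
\begin{itemize}
\item[(i)] $\deg_2(F_{a,b}^n)\asymp n^\theta(ab)^n$ for $a\ge2$.
\item[(ii)] $\deg_2(F_{1,b}^n)\asymp b^n\log n$.
\item[(iii)] $\deg_2(G_b^n)\asymp b^n\sqrt n$.
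\end{itemize}
\end{theoreml}

\subsection{Results in other dimensions and codimensions.}

\begin{theoreml}\label{thm:D}
There are maps defined over $\Q$ with each of the following properties.
\begin{itemize}
\item[(i)] Given $2\le i\le d-1$ and $2\le a<b$, a dominant rational self-map $\Phi$ of $\CP^d$ with $\deg_i(\Phi^n)\asymp n^\theta\lambda_i(\Phi)^n$.
\item[(ii)] Given $2\le i\le d-2$, a birational self-map $\Phi$ of $\CP^d$ with $\deg_i(\Phi^n)\asymp \sqrt n\,\lambda_i(\Phi)^n$.
\item[(iii)] Given integers $A,B\ge2$, a birational self-map $\Phi$ of some projective space with $\deg_i(\Phi^n)\asymp n^{\log A/\log B}\lambda_i(\Phi)^n$ for some $i$.
\end{itemize}
In particular, every positive rational number is a polynomial exponent of a Cremona transformation.
\end{theoreml}

\begin{rem}
We do not decide the case $i=1$ of Question \ref{q:main}, which is the case stated in \cite{HP07,Sil14}. The maps \eqref{eq:maps} and \eqref{eq:birat} all have first degrees comparable to $b^n$. A birational map satisfies $\deg_{d-1}(\Phi^n)=\deg_1(\Phi^{-n})$, so the ranges in (i) and (ii) omit only this case.
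\end{rem}

\subsection{Further discussion of the method.}
Our method has a point in common with the work of Grigorev, Kalidindi, Quintero Santander and Roeder \cite{GKQR26} on rank two cluster mutations. Following Diller and Lin \cite{DL16}, they apply the map to a germ of a curve tending to the boundary and keep only the orders of the coordinates. This \emph{tropicalization} is piecewise linear. It locates a superattracting point at infinity, and for the cluster maps its rate of expansion equals the dynamical degree.

We use a similar tropicalization in codimension two by means of the following criterion. It tells us which germs to use.

\begin{propo}\label{prop:curve}
Let $\Phi=(\varphi_1,\dots,\varphi_d)$ be a dominant rational self-map of $\C^d$, with $d\ge2$. Choose a general affine plane $\Pi\subset\C^d$ and then a general $c\in\C$. Let $\Gamma$ be the smooth projective model, possibly disconnected, of the curve $\{\varphi_1=c\}\cap\Pi$. Let $e_j$ be the degree of the rational function $\varphi_j|_\Pi$, and let $P_j$ be the number of poles of $\varphi_j$ on $\Gamma$, counted with multiplicity. Then
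\[
e_1\le\deg_1(\Phi)\le\sum_je_j,\qquad
\max_jP_j\le\deg_2(\Phi)\le \frac{2}{e_1}\Big(\sum_je_j\Big)\Big(\sum_jP_j\Big).
\]
\end{propo}

For our maps, $\Gamma$ is a level curve of the $x$-coordinate at time $n$. The variable $t$ escapes to infinity, and it does so superattractively when $a\ge2$. The variable $x$ has to be found backwards from time $n$, so its tropicalization is multivalued. Counting branches turns it into a random process driven by independent coin tosses. For $f_{a,b}$ the degree is governed by the longest run of heads. For $g_{a,b}$ it is governed by the fluctuations of a sum.

Several ingredients are classical. Branches at infinity are coded by itineraries in Puiseux series dynamics \cite{Kiw06}, and our use of Hensel's lemma is an algebraic form of the anti-integrable limit \cite{AA90}. The logarithmic size of the longest run goes back to Erd\H os and R\'enyi \cite{ER70}. Power tails for random affine recurrences such as \eqref{eq:sigma} go back to Kesten \cite{Kes73}. We prove the versions that we need.

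\subsection{Structure of the paper.}\hfill

Section \ref{sec:prelim} lists the known results that we use.

In Section \ref{sec:curve} we prove Proposition \ref{prop:curve}.

In Section \ref{sec:trop} we compute the tropicalization and express the second degree as an expectation. This is done for all the maps at once.

Section \ref{sec:add} proves Theorem \ref{thm:A} and Theorem \ref{thm:C}(i),(ii). Section \ref{sec:mult} proves Theorem \ref{thm:B} and Theorem \ref{thm:C}(iii), using a moment computation from Appendix \ref{app}.

In Section \ref{sec:further} we deduce Theorem \ref{thm:D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Degrees.}
Degrees can be defined on any projective manifold, using an ample class in place of $H$. Changing the birational model or the ample class changes $\deg_i(\Phi^n)$ by a factor bounded above and below independently of $n$; see \cite[Theorem 1]{Dan20}. Computing on a product of projective spaces, we obtain
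\begin{equation}\label{eq:product}
\deg_i\big((\Phi\times\Psi)^n\big)\asymp\sum_j\deg_j(\Phi^n)\deg_{i-j}(\Psi^n),
\end{equation}
where $j$ runs over the indices for which both factors are defined.

The sequence $j\mapsto\deg_j(\Phi)$ is log-concave by the Khovanskii--Teissier inequalities \cite[Section 1.6]{Laz04}. Hence so is $j\mapsto\lambda_j(\Phi)$. The next theorem is needed only for Theorem \ref{thm:D}(ii).

\begin{theo}[{\cite[Theorem 1]{DF21}}]\label{thm:DF}
If a dominant rational self-map $\Phi$ of $\CP^d$ satisfies $\lambda_1(\Phi)^2>\lambda_2(\Phi)$, then $\deg_1(\Phi^n)\asymp\lambda_1(\Phi)^n$.
\end{theo}

The degree of a rational function on a plane is its number of poles on a general line. Both $\deg(\varphi+\psi)$ and $\deg(\varphi\psi)$ are at most $\deg\varphi+\deg\psi$, and $\deg(1/\varphi)=\deg\varphi$.

\subsection{Branches at infinity.}
Let $v$ be the valuation on the field of Puiseux series in $1/t$, normalized by $v(t)=-1$.

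\begin{lemma}\label{lem:puiseux}
Let $P\in\C[t,x]$ be monic of degree $N$ in $x$, with $N$ distinct Puiseux roots $x^{(1)},\dots,x^{(N)}$. Let $\varphi$ be a regular function on the affine curve $\{P=0\}$. Then the number of poles of $\varphi$ on the smooth projective model of this curve is
\[
\sum_{j=1}^N\max\big(0,-v(\varphi(t,x^{(j)}))\big).
\]
\end{lemma}

\begin{proof}
Since $P$ is monic, a point of the model where $t$ is finite lies over the affine curve, so it is not a pole of $\varphi$. A point where $t$ has a pole of order $e$ corresponds to exactly $e$ of the roots. At each of them $v(\varphi)$ is the order of $\varphi$ at the point divided by $e$.
\end{proof}

\subsection{Martingales.}
All our probability spaces are finite. We write $\Prob$ for probability, $\E$ for expectation, $\|\cdot\|_p$ for the $L^p$ norm, and $u^+=\max(u,0)$.

\begin{theo}[Burkholder \cite{Bur66}]\label{thm:Bur}
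For each $1<p<\infty$ there is a constant $C_p$ such that every finite sequence of martingale differences $(m_k)$ satisfies
\[
C_p^{-1}\Big\|\Big(\sum_k m_k^2\Big)^{1/2}\Big\|_p\le\Big\|\sum_k m_k\Big\|_p\le C_p\Big\|\Big(\sum_k m_k^2\Big)^{1/2}\Big\|_p .
\]
\end{theo}

\section{A way to compute the second degree on a curve.}\label{sec:curve}

The following consequence of the Hodge index theorem is well known. It is the surface case of the reverse Khovanskii--Teissier inequality; see for example \cite{HX23}.

\begin{lemma}\label{lem:hodge}
If $M,A,L$ are nef classes on a smooth projective surface, then
\[
(M^2)(A\cdot L)\le2(M\cdot A)(M\cdot L).
\]
\end{lemma}

\begin{proof}
We may assume $M^2>0$. Write $A=pM+A'$ and $L=qM+L'$ with $A',L'$ orthogonal to $M$. Then $p,q\ge0$. From $A^2\ge0$ and $L^2\ge0$ we get $-A'^2\le p^2M^2$ and $-L'^2\le q^2M^2$. The intersection form is negative definite on $M^\perp$, so the Cauchy--Schwarz inequality gives $A'\cdot L'\le pqM^2$. Therefore $A\cdot L\le2pqM^2$, which is the claim.
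\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:curve}]
Choose a smooth modification of $\CP^d$ on which $\Phi$ is a morphism to $\CP^d$ and each $\varphi_j$ is a morphism to $\CP^1$. By Bertini's theorem, the preimage $S$ of the closure of a general plane $\Pi$ is a smooth irreducible surface, birational to $\Pi$.

On $S$, let $L$ be the pullback of a line, let $A_j$ be the divisor of poles of $\varphi_j$, and let $M$ be the pullback by $\Phi$ of the hyperplane at infinity. All of these are nef, and
\[
\deg_1(\Phi)=M\cdot L,\qquad\deg_2(\Phi)=M^2,\qquad e_j=A_j\cdot L>0 .
\]
For general $c$, the fiber of $\varphi_1:S\to\CP^1$ over $c$ is smooth. None of its components is exceptional, lies at infinity, or is contained in some $A_j$. So this fiber is $\Gamma$, and $P_j=A_1\cdot A_j$.

Since $\Phi=[1:\varphi_1:\dots:\varphi_d]$, the coefficient of a prime divisor in $M$ is the largest of its coefficients in the $A_j$. Hence the divisors $M-A_j$ and $\sum_jA_j-M$ are effective. Intersecting with $L$ gives the bounds on $\deg_1(\Phi)$. We also get $M^2\ge M\cdot A_1\ge A_j\cdot A_1=P_j$. Finally, Lemma \ref{lem:hodge} gives
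\[
e_1M^2\le2(M\cdot A_1)(M\cdot L)\le2\Big(\sum_jP_j\Big)\Big(\sum_je_j\Big).\qedhere
\]
\end{proof}

\section{Tropicalization}\label{sec:trop}

\subsection{The recurrences.}
Let $\Phi$ be one of the maps in \eqref{eq:maps} or \eqref{eq:birat}, where we set $a=1$ for $G_b$. Put $t_0=t$, $x_0=x$ and $y_0=y$. When the variables $z$ and $w$ are present, put $x_{-1}=z$ and $y_{-1}=w$. The orbit satisfies
\begin{equation}\label{eq:tx}
t_{k+1}=t_k^a+\delta x_{k-1},\qquad x_{k+1}=x_k\big(x_k^{b-1}+t_k\big),
\end{equation}
with $\delta=0$ for the maps \eqref{eq:maps} and $\delta=1$ for the maps \eqref{eq:birat}. The remaining variable satisfies one of
\begin{align}
y_{k+1}&=y_k^a+\delta'y_{k-1}+1/x_k &&\text{for } f_{a,b}\text{ and }F_{a,b},\label{eq:add}\\
y_{k+1}&=x_ky_k^a&&\text{for } g_{a,b}\text{ and }G_b.\label{eq:mult}
\end{align}
Here $\delta'=1$ for $F_{a,b}$ with $a\ge2$, and $\delta'=0$ in all other cases. We call the maps in \eqref{eq:add} \emph{additive} and those in \eqref{eq:mult} \emph{multiplicative}. The components of $\Phi^n$ are $t_n,x_n,y_n$, together with $x_{n-1}$ if $\delta=1$ and $y_{n-1}$ if $\delta'=1$.

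Fix $n\ge2$. We apply Proposition \ref{prop:curve} to $\Phi^n$, with $x_n$ in the role of $\varphi_1$ and with $c\ne0$. The general plane $\Pi$ has coordinates $(t,x)$. The other initial variables are affine functions of $(t,x)$, and we may assume that in each of them the coefficient of $t$ is different from $0$ and $-1$. From now on all functions are restricted to $\Pi$. The choices of $\Pi$ and $c$ may depend on $n$, but none of the implied constants below depends on them.

\begin{lemma}\label{lem:degrees}
For $k\ge0$ the functions $t_k$ and $x_k$ are polynomials, with
\[
\deg t_k\le b^k,\qquad x_k=x^{b^k}+(\text{terms of smaller total degree}).
\]
Also $\deg y_k\le b^{k+1}$. For $k\le n$, the functions $t_k,x_k,y_k$ are regular on the affine curve $\{x_n=c\}$.
\end{lemma}

\begin{proof}
The statements on $t_k$ and $x_k$ follow by induction from \eqref{eq:tx}, because $\deg t_{k+1}\le ab^k$ and $\deg(t_kx_k)\le2b^k<b^{k+1}$. For $y_k$, induction gives $\deg y_{k+1}\le ab^{k+1}+2b^k\le b^{k+2}$.

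By \eqref{eq:tx}, each $x_k$ with $0\le k\le n$ divides $x_n$ in $\C[t,x]$. So it is invertible on $\{x_n=c\}$. The last statement follows, since $y_k$ is a polynomial in $t,x,1/x_0,\dots,1/x_{k-1}$.
\end{proof}

In particular $e_1=b^n$ and $\sum_je_j\lesssim b^n$. By Proposition \ref{prop:curve}, we have $\deg_1(\Phi^n)\asymp b^n$ and
\begin{equation}\label{eq:poles}
\deg_2(\Phi^n)\asymp\sum_jP_j .
\end{equation}

\subsection{Coding the branches.}
A \emph{branch} is a Puiseux root $x$ of the polynomial $x_n(t,x)-c$. On a branch, all the $t_k,x_k,y_k$ with $k\le n$ become Puiseux series. We set
\[
\sigma_k=a^{-k}\,v(x_k),\qquad h_k=-v(y_k).
\]

\begin{propo}\label{prop:coding}
There are exactly $b^n$ branches, and on each of them $v(t_k)=-a^k$ for $0\le k\le n$. Give the set of branches the uniform probability. Then there are independent random variables $\ve_0,\dots,\ve_{n-1}\in\{0,1\}$ with $\Prob(\ve_k=1)=1/b$ such that
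\begin{equation}\label{eq:sigma}
\sigma_n=0,\qquad
\sigma_k=\begin{cases}a\sigma_{k+1}+1&\text{if }\ve_k=1,\\[2pt] -\dfrac1{b-1}&\text{if }\ve_k=0.\end{cases}
\end{equation}
\end{propo}

\begin{proof}
Let $u=t^{-1/(b-1)}$ and $R=\C[[u]]$. Regard $x_0,\dots,x_{n-1}$ as independent unknowns, set $x_n=c$, and define the $t_k$ by the first equation of \eqref{eq:tx}. Rescale by
\[
\xi_k=u^{a^k}x_k,\qquad T_k=u^{(b-1)a^k}t_k .
\]
Then $T_0=1$ and
\[
T_{k+1}=T_k^a+\delta u^{(b-1)a^{k+1}}x_{k-1}.
\]
For $k\ge1$ the last term is $\delta\xi_{k-1}$ times a positive power of $u$, since $b\ge3$. For $k=0$ and $\delta=1$, write $x_{-1}=\alpha t+\alpha'x+\alpha''$. The last term is then
\[
u^{(b-1)(a-1)}\big(\alpha+\alpha'u^{b-2}\xi_0+\alpha''u^{b-1}\big).
\]
It follows that $T_k\in R[\xi_0,\dots,\xi_{n-1}]$ for $0\le k\le n$, and that $T_k$ is congruent modulo $u$ to a constant $\kappa_k$. This constant is $1$ or $1+\alpha$, so it is not zero.

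The second equation of \eqref{eq:tx} becomes the system
\begin{equation}\label{eq:system}
\xi_k\big(\xi_k^{b-1}+T_k\big)=u^{(b-a)a^k}\xi_{k+1},\qquad 0\le k<n,
\end{equation}
where $\xi_n=cu^{a^n}$. Since $a<b$, its reduction modulo $u$ is the decoupled system
\[
\xi_k\big(\xi_k^{b-1}+\kappa_k\big)=0,\qquad0\le k<n.
\]
Each of these equations has $b$ simple roots, one of which is $0$. By Hensel's lemma, each of the $b^n$ solutions of the reduced system lifts to a solution of \eqref{eq:system} in $R^n$. A solution is determined by $x_0$ through \eqref{eq:tx}, so we have found $b^n$ distinct branches. There are no others, by Lemma \ref{lem:degrees}. On each branch $T_k$ is a unit of $R$, so $v(t_k)=-a^k$.

Set $\ve_k=1$ if $\xi_k\equiv0$ modulo $u$, and $\ve_k=0$ otherwise. These variables have the stated law. If $\ve_k=0$ then $\xi_k$ is a unit, and $v(x_k)=-a^k/(b-1)$. If $\ve_k=1$ then $\xi_k^{b-1}+T_k$ is a unit. In that case $v(x_k^{b-1}+t_k)=-a^k$, and \eqref{eq:tx} gives $v(x_k)=v(x_{k+1})+a^k$. This proves \eqref{eq:sigma}.
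\end{proof}

Since $v(x_0)\ge-1/(b-1)>-1$, we have $h_0=1$ on every branch. Likewise $h_{-1}=1$ when $\delta'=1$.

\begin{propo}\label{prop:formula}
We have $\deg_2(\Phi^n)\asymp b^n\big(a^n+\E h_n^++\delta'\,\E h_{n-1}^+\big)$.
\end{propo}

\begin{proof}
Count poles on $\Gamma$ with Lemma \ref{lem:puiseux}, which applies by Lemma \ref{lem:degrees} and Proposition \ref{prop:coding}. The function $t_n$ has $(ab)^n$ poles, $x_n$ has none, and $x_{n-1}$ has at most $(ab)^n$. The function $y_k$ has $b^n\,\E h_k^+$ poles. Now use \eqref{eq:poles}.
\end{proof}

\subsection{Runs.}
For an integer $r\ge0$ put $[r]=1+a+\dots+a^{r-1}$, so that $a^r=(a-1)[r]+1$. For $0\le k\le n$, let $r_k$ be the largest $r\le n-k$ with $\ve_k=\dots=\ve_{k+r-1}=1$. Clearly
\begin{equation}\label{eq:tail}
\Prob(r_k\ge j)\le b^{-j}.
\end{equation}
Solving \eqref{eq:sigma} gives
\begin{equation}\label{eq:runs}
\sigma_k=\frac{(b-a)[r_k]-1}{b-1}\quad\text{if }k+r_k<n,\qquad\qquad\sigma_k=[r_k]\quad\text{if }k+r_k=n .
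\end{equation}
In both cases $\sigma_k\le[r_k]$. Let $\rho=\rho(n)$ be the least integer with $b^\rho\ge2n$. Then
\begin{equation}\label{eq:rho}
[\rho]\asymp n^\theta\quad\text{if }a\ge2,\qquad\qquad[\rho]\asymp\log n\quad\text{if }a=1 .
\end{equation}

\begin{lemma}\label{lem:runs}
\begin{itemize}
\item[(i)] $\E\max_k[r_k]\lesssim[\rho]$.
\item[(ii)] There is an event $\Omega$ with $\Prob(\Omega)\gtrsim1$ on which the following holds: $\ve_{n-1}=0$, and for some $j\ge1$ we have $r_j=\rho$ and $r_k<\rho$ for all $k\ne j$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:tail} and the inequality $n\le b^\rho$,
\[
\E\max_k[r_k]=\sum_{j\ge1}a^{j-1}\,\Prob\big(\max_kr_k\ge j\big)\le[\rho]+\sum_{j>\rho}a^{j-1}b^{\rho-j}=[\rho]+\frac{a^\rho}{b-a}.
\]
It remains to note that $a^\rho\le a[\rho]$.

(ii) For $1\le j\le n-\rho-2$ consider the conditions
\[
\ve_j=\dots=\ve_{j+\rho-1}=1,\qquad\ve_{j-1}=\ve_{j+\rho}=\ve_{n-1}=0 .
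\]
They hold with probability $(1-1/b)^3b^{-\rho}$. Any other window of $\rho$ consecutive indices either contains one of the three prescribed zeros or avoids all the prescribed indices. So, given these conditions, the probability that $r_k\ge\rho$ for some $k\ne j$ is at most $nb^{-\rho}\le1/2$.

Let $\Omega_j$ be the event that the conditions hold and that $r_k<\rho$ for all $k\ne j$. The events $\Omega_j$ are disjoint. Since $b^\rho<2bn$, their union $\Omega$ has probability at least
\[
(n-\rho-2)\,\frac{(1-1/b)^3}{4bn}\gtrsim1 .\qedhere
\]
\end{proof}

\section{Study of the additive maps.}\label{sec:add}

Taking valuations in \eqref{eq:add} gives
\begin{equation}\label{eq:tropadd}
h_{k+1}\le\max\big(ah_k,\ h_{k-1},\ a^k\sigma_k\big),
\end{equation}
with equality if only one of the terms attains the maximum. The middle term is present only when $\delta'=1$, and in that case $a\ge2$.

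\begin{lemma}\label{lem:add}
For an additive map the following hold on every branch.
\begin{itemize}
\item[(i)] $h_k\le a^{k-1}\max(a,\sigma_0,\dots,\sigma_{k-1})$ for $0\le k\le n$.
\item[(ii)] Suppose that $\sigma_j>a$, and that $\sigma_j>\sigma_k$ for all $k\ne j$. Then $h_n=a^{n-1}\sigma_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:tropadd} by induction, starting from $h_0=h_{-1}=1$.

For (ii), note that $j<n$ because $\sigma_n=0$. We show that $h_k=a^{k-1}\sigma_j$ for $j<k\le n$. When $k=j$, part (i) shows that the last term in \eqref{eq:tropadd} is strictly larger than the others. So $h_{j+1}=a^j\sigma_j$.

Now let $j<k<n$ and assume $h_k=a^{k-1}\sigma_j$. The first term in \eqref{eq:tropadd} equals $a^k\sigma_j$, and the last term is strictly smaller. If the middle term is present, it is at most $a^{k-2}\sigma_j$ by (i), which is strictly smaller because $a\ge2$. Hence $h_{k+1}=a^k\sigma_j$.
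\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A} and of Theorem \ref{thm:C}(i),(ii)]
By Lemma \ref{lem:add}(i), the bound $\sigma_k\le[r_k]$ and Lemma \ref{lem:runs}(i), we have
\[
\E h_n^++\E h_{n-1}^+\lesssim a^n[\rho].
\]
For the lower bound we work on the event $\Omega$ of Lemma \ref{lem:runs}(ii). There $\ve_{n-1}=0$, so the first formula in \eqref{eq:runs} applies to every $k<n$. That formula is strictly increasing in $r_k$. For large $n$, the number
\[
\sigma_j=\frac{(b-a)[\rho]-1}{b-1}
\]
therefore exceeds $a$ and all the other $\sigma_k$. By Lemma \ref{lem:add}(ii), $h_n\gtrsim a^n[\rho]$ on $\Omega$. Hence $\E h_n^+\gtrsim a^n[\rho]$.

Proposition \ref{prop:formula} now gives $\deg_2(\Phi^n)\asymp(ab)^n[\rho]$, and we conclude by \eqref{eq:rho}.
\end{proof}

\section{Study of the multiplicative maps.}\label{sec:mult}

Taking valuations in \eqref{eq:mult} gives $h_{k+1}=ah_k-a^k\sigma_k$. Therefore
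\begin{equation}\label{eq:hn}
h_n=a^{n-1}(a-S_n),\qquad\text{where}\qquad S_n=\sigma_0+\dots+\sigma_{n-1}.
\end{equation}
We will compare $S_n$ with a martingale whose square function is comparable to
\[
Q_n=\Big(\sum_{k=1}^n\big(1+[r_k]\big)^2\Big)^{1/2}.
\]
Recall the sequence $\beta_n$ from \eqref{eq:beta}.

\begin{lemma}\label{lem:square}
If $1<p\le2$ and $a^p<b$, then $\|Q_n\|_p\asymp\beta_n$.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{propo}\label{prop:sum}
We have $\E S_n=0$ and $\E|S_n|\asymp\beta_n$.
\end{propo}

\begin{proof}
Put $W_k=a\sigma_k+b/(b-1)$. Then \eqref{eq:sigma} reads $\sigma_k=\ve_kW_{k+1}-1/(b-1)$, and so
\[
m_k:=\sigma_k-\frac ab\,\sigma_{k+1}=\Big(\ve_k-\frac1b\Big)W_{k+1}.
\]
The variable $W_{k+1}$ depends only on $\ve_{k+1},\dots,\ve_{n-1}$. Hence $m_{n-1},m_{n-2},\dots,m_0$, in this order, are martingale differences. In particular $\E\sigma_k=(a/b)\,\E\sigma_{k+1}$. Since $\sigma_n=0$, all the $\sigma_k$ have mean zero, and $\E S_n=0$.

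By \eqref{eq:runs},
\[
\frac{b-a}{b-1}\big(1+a[r_k]\big)\le W_k\le\frac32\big(1+a[r_k]\big).
\]
Also $1/b\le|\ve_k-1/b|\le1$. So the ratio of $(\sum_km_k^2)^{1/2}$ to $Q_n$ lies between two positive constants. Let $M_n=\sum_km_k$. By Theorem \ref{thm:Bur} and Lemma \ref{lem:square},
\[
\|M_n\|_p\asymp\beta_n\qquad\text{whenever }1<p\le2\text{ and }a^p<b .
\]
Since $a<b$, we can choose two such exponents $p<q$. H\"older's inequality gives $\|M_n\|_p\le\|M_n\|_1^\gamma\|M_n\|_q^{1-\gamma}$ for a fixed $\gamma\in(0,1)$. Thus $\|M_n\|_1\gtrsim\beta_n$. We also have $\|M_n\|_1\le\|M_n\|_p\lesssim\beta_n$.

Finally,
\[
M_n=\Big(1-\frac ab\Big)S_n+\frac ab\,\sigma_0,
\]
and $\E|\sigma_0|\le1+\sum_{j\ge1}a^{j-1}b^{-j}$ is bounded independently of $n$. As $\beta_n\to\infty$, we get $\E|S_n|\asymp\beta_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B} and of Theorem \ref{thm:C}(iii)]
Since $\E S_n=0$, we have $\E(-S_n)^+=\frac12\E|S_n|$. Together with \eqref{eq:hn} this gives
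\[
\tfrac12\E|S_n|\le a^{1-n}\,\E h_n^+\le a+\tfrac12\E|S_n| .
\]
By Propositions \ref{prop:formula} and \ref{prop:sum}, $\deg_2(\Phi^n)\asymp(ab)^n\beta_n$. For $G_b$ we have $a=1$, so $\beta_n=\sqrt n$.
\end{proof}

\section{Products and further consequences}\label{sec:further}

\begin{proof}[Proof of Theorem \ref{thm:D}]
(i) Let $\Psi$ be the self-map of $\C^{d-3}$ that raises $i-2$ of the coordinates to the power $b$ and fixes the others. By \eqref{eq:product}, $\deg_m(\Psi^n)\asymp b^{n\min(m,i-2)}$ for $0\le m\le d-3$. The degrees $\deg_j(f_{a,b}^n)$ for $j=0,1,2,3$ are comparable to
\[
1,\qquad b^n,\qquad n^\theta(ab)^n,\qquad(a^2b)^n .
\]
Apply \eqref{eq:product} to $\Phi=f_{a,b}\times\Psi$. The term $j=2$ is comparable to $n^\theta(ab^{i-1})^n$. The terms $j\le1$ are $\lesssim b^{(i-1)n}$, and the term $j=3$, if present, is $\lesssim(a^2b^{i-2})^n$. Hence $\deg_i(\Phi^n)\asymp n^\theta(ab^{i-1})^n$.

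(ii) Let $G=G_b$. We know that $\deg_1(G^n)\asymp b^n$ and $\deg_2(G^n)\asymp b^n\sqrt n$, while $\deg_0(G^n)=\deg_4(G^n)=1$. We claim that $\deg_3(G^n)\lesssim b^n$.

Log-concavity gives $\lambda_3(G)\le b$, and the claim is clear if the inequality is strict. Otherwise $\lambda_1(G^{-1})=\lambda_3(G)=b$ and $\lambda_2(G^{-1})=\lambda_2(G)=b$. Then Theorem \ref{thm:DF} gives $\deg_3(G^n)=\deg_1(G^{-n})\asymp b^n$.

Let $\Phi$ be the product of $G$ with the identity of $\C^{d-4}$. For $2\le i\le d-2$, the term $j=2$ occurs in \eqref{eq:product} and dominates the others. So $\deg_i(\Phi^n)\asymp b^n\sqrt n$.

(iii) Choose $m$ with $B^m>A$, and put $a=A$ and $b=B^m$. Let $\Phi$ be the product of $m$ copies of $F=F_{a,b}$. By \eqref{eq:product}, $\deg_{2m}(\Phi^n)$ is comparable to the sum of the products $\deg_{j_1}(F^n)\cdots\deg_{j_m}(F^n)$ with $j_1+\dots+j_m=2m$. By log-concavity, the largest of these is $\deg_2(F^n)^m$. Theorem \ref{thm:C}(i) gives
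\[
\deg_{2m}(\Phi^n)\asymp n^{m\theta}(ab)^{mn},\qquad\text{with}\qquad m\theta=\frac{\log A}{\log B}.
\]
Taking $A$ and $B$ to be powers of $2$ yields every positive rational exponent.
\end{proof}

\appendix

\section{Computations for Section \ref{sec:mult}}\label{app}

\begin{proof}[Proof of Lemma \ref{lem:square}]
\textbf{Upper bound.} We cut the runs at length $\rho$. Since $p\le2$, the $\ell^2$ norm is at most the $\ell^p$ norm. So $Q_n\le Q'+Q''$, where
\[
Q'=\Big(\sum_{k=1}^n\big(1+[\min(r_k,\rho)]\big)^2\Big)^{1/2},\qquad
Q''=\Big(\sum_{k=1}^n[r_k]^p\,\mathbf 1_{r_k>\rho}\Big)^{1/p}.
\]
By \eqref{eq:tail},
\[
\|Q'\|_p^2\le\|Q'\|_2^2\le n\sum_{j=0}^\rho\big(1+[j]\big)^2b^{-j}.
\]
The sum on the right is bounded if $b>a^2$. It is $\lesssim\rho$ if $b=a^2$, and it is $\lesssim(a^2/b)^\rho\asymp n^{2\theta-1}$ if $b<a^2$. In each case $\|Q'\|_p\lesssim\beta_n$.

For $Q''$ we use $[\rho+j]=[\rho]+a^\rho[j]\le[\rho](1+a[j])$. This gives
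\[
\|Q''\|_p^p\le nb^{-\rho}\,[\rho]^p\sum_{j\ge1}\big(1+a[j]\big)^pb^{-j}\lesssim[\rho]^p,
\]
where the series converges because $a^p<b$. By \eqref{eq:rho}, $[\rho]\lesssim\beta_n$ in all three cases.

\textbf{Lower bound when $b\ne a^2$.} We always have $Q_n\ge\sqrt n$, which settles the case $b>a^2$. On the event $\Omega$ of Lemma \ref{lem:runs}(ii) we have $Q_n\ge[\rho]$. By \eqref{eq:rho}, this settles the case $b<a^2$.

\textbf{Lower bound when $b=a^2$.} Here $a\ge2$, and $(1+[j])^2$ is comparable to $b^j$ uniformly in $j\ge0$. Let $\nu=\lfloor\rho/2\rfloor$ and put
\[
X_k=\big(1+[\min(r_k,\nu)]\big)^2,\qquad X=\sum_{k=1}^{n-\nu}X_k\le Q_n^2 .
\]
For $k\le n-\nu$ we have $\Prob(r_k=j)=(1-1/b)b^{-j}$ when $j<\nu$, and $\Prob(r_k\ge\nu)=b^{-\nu}$. Hence $\E X_k\asymp\nu$ and $\E X\asymp n\nu$. Moreover $X_k\lesssim b^\nu\lesssim\sqrt n$.

The variable $X_k$ depends only on $\ve_k,\dots,\ve_{k+\nu-1}$, so $X_k$ and $X_l$ are independent when $|k-l|\ge\nu$. Therefore
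\[
\operatorname{Var}X\le\sum_{|k-l|<\nu}\E(X_kX_l)\lesssim n\nu\cdot\nu\sqrt n\lesssim\frac{(\E X)^2}{\sqrt n}.
\]
By Chebyshev's inequality, $X\ge\frac12\E X$ with probability tending to $1$. Thus $\|Q_n\|_p\gtrsim\sqrt{n\nu}\asymp\sqrt{n\log n}$.
\end{proof}

\begin{thebibliography}{GKQR26}

\bibitem[AA90]{AA90}
S.~Aubry and G.~Abramovici.
Chaotic trajectories in the standard map. The concept of anti-integrability.
\emph{Physica D}, 43:199--219, 1990.

\bibitem[BDJ20]{BDJ20}
J.~P. Bell, J.~Diller, and M.~Jonsson.
A transcendental dynamical degree.
\emph{Acta Math.}, 225:193--225, 2020.

\bibitem[BFJ08]{BFJ08}
S.~Boucksom, C.~Favre, and M.~Jonsson.
Degree growth of meromorphic surface maps.
\emph{Duke Math. J.}, 141:519--538, 2008.

\bibitem[Bur66]{Bur66}
D.~L. Burkholder.
Martingale transforms.
\emph{Ann. Math. Statist.}, 37:1494--1504, 1966.

\bibitem[Can18]{Can18}
S.~Cantat.
Automorphisms and dynamics: a list of open problems.
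In \emph{Proceedings of the International Congress of Mathematicians, Rio de Janeiro}, 2018.

\bibitem[Dan20]{Dan20}
N.-B. Dang.
Degrees of iterates of rational maps on normal projective varieties.
\emph{Proc. Lond. Math. Soc.}, 121:1268--1310, 2020.

\bibitem[DF01]{DF01}
J.~Diller and C.~Favre.
Dynamics of bimeromorphic maps of surfaces.
\emph{Amer. J. Math.}, 123:1135--1169, 2001.

\bibitem[DF21]{DF21}
N.-B. Dang and C.~Favre.
Spectral interpretations of dynamical degrees and applications.
\emph{Ann. of Math. (2)}, 194:299--359, 2021.

\bibitem[DL16]{DL16}
J.~Diller and J.-L. Lin.
Rational surface maps with invariant meromorphic two-forms.
\emph{Math. Ann.}, 364:313--352, 2016.

\bibitem[DS05]{DS05}
T.-C. Dinh and N.~Sibony.
Une borne sup\'erieure pour l'entropie topologique d'une application rationnelle.
\emph{Ann. of Math. (2)}, 161:1637--1644, 2005.

\bibitem[ER70]{ER70}
P.~Erd\H os and A.~R\'enyi.
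On a new law of large numbers.
\emph{J. Analyse Math.}, 23:103--111, 1970.

\bibitem[FJ11]{FJ11}
C.~Favre and M.~Jonsson.
Dynamical compactifications of $\mathbf C^2$.
\emph{Ann. of Math. (2)}, 173:211--248, 2011.

\bibitem[FW12]{FW12}
C.~Favre and E.~Wulcan.
Degree growth of monomial maps and McMullen's polytope algebra.
\emph{Indiana Univ. Math. J.}, 61:493--524, 2012.

\bibitem[GKQR26]{GKQR26}
A.~Grigorev, K.~C. Kalidindi, A.~Quintero Santander, and R.~Roeder.
Complex dynamics perspective for birational maps of the plane arising from cluster algebra mutations, 2026.
arXiv:2607.08125.

\bibitem[HP07]{HP07}
B.~Hasselblatt and J.~Propp.
Degree-growth of monomial maps.
\emph{Ergodic Theory Dynam. Systems}, 27:1375--1397, 2007.

\bibitem[Hu26]{Hu26}
F.~Hu.
Degree growth of rational and meromorphic self-maps, 2026.
arXiv:2610.18094.

\bibitem[HX23]{HX23}
J.~Hu and J.~Xiao.
Intersection theoretic inequalities via Lorentzian polynomials, 2023.
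arXiv:2304.04191.

\bibitem[Kes73]{Kes73}
H.~Kesten.
Random difference equations and renewal theory for products of random matrices.
\emph{Acta Math.}, 131:207--248, 1973.

\bibitem[Kiw06]{Kiw06}
J.~Kiwi.
Puiseux series polynomial dynamics and iteration of complex cubic polynomials.
\emph{Ann. Inst. Fourier}, 56:1337--1404, 2006.

\bibitem[Laz04]{Laz04}
R.~Lazarsfeld.
\emph{Positivity in algebraic geometry I}.
Springer, Berlin, 2004.

\bibitem[Lin12]{Lin12}
J.-L. Lin.
Pulling back cohomology classes and dynamical degrees of monomial maps.
\emph{Bull. Soc. Math. France}, 140:533--549, 2012.

\bibitem[Sil14]{Sil14}
J.~H. Silverman.
Dynamical degree, arithmetic entropy, and canonical heights for dominant rational self-maps of projective space.
\emph{Ergodic Theory Dynam. Systems}, 34:647--678, 2014.

\bibitem[Ure18]{Ure18}
C.~Urech.
Remarks on the degree growth of birational transformations.
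\emph{Math. Res. Lett.}, 25:291--308, 2018.

\end{thebibliography}

\end{document}
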